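\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\B}{\mathcal B}

\title{A Direct Approach to First-Order Limits\\ of Bounded Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez proved that a first-order convergent
sequence of bounded degree graphs has a limit made of a graphing and a
countable graph. We give a short self-contained proof, in which both parts are
found inside one Stone space. It needs no locality theorem, no cleaning, and no
previously constructed limit object. It also shows that the whole limit can be
taken to be a topological graphing.
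\end{abstract}

\section{Introduction}

A growing sequence $(G_n)$ of finite graphs with bounded degrees can be
summarized by a limit in several ways. Three kinds of limit concern us:
\begin{itemize}
\item the \emph{BS-limit}, which retains the frequencies of balls \cite{BS,Elek07};
\item the \emph{elementary limit}, which retains the truth of sentences;
\item the \emph{FO-limit}, which retains the densities of all first-order
formulas \cite{NO12}.
\end{itemize}

A limit of the first kind is a \emph{graphing} $(V,T_1,\dots,T_k,\mu)$. Here $V$
is a standard Borel space, $\mu$ is a probability measure, the $T_i$ are Borel
involutions preserving $\mu$, and adjacency is given by
\begin{equation}\label{eq:adj}
x\sim y\quad\iff\quad x\neq y\ \wedge\ \bigvee_{i=1}^k\, y=T_ix.
\end{equation}
A graphing is \emph{topological} if $V$ is compact metrizable and the $T_i$ are
continuous. It is a BS-limit of $(G_n)$ if, for each $r$, the isomorphism type
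of the rooted $r$-ball at a uniform random vertex of $G_n$ converges in
distribution to that at a $\mu$-random point.

A limit of the second kind is a graph in which each sentence has the same truth
value as in $G_n$ for all large $n$.

For the third kind, let $\langle\phi,G\rangle$ be the proportion of $p$-tuples
of vertices of $G$ that satisfy the formula $\phi(x_1,\dots,x_p)$. For a
sentence this is its truth value, $0$ or $1$. The sequence is
\emph{FO-convergent} if $\langle\phi,G_n\rangle$ converges for every $\phi$. A
graph $\mathbf L$ on a standard Borel probability space $(V,\mu)$ is an FO-limit
if every $\phi$ defines a Borel subset of $V^p$ whose $\mu^{\otimes p}$-measure,
denoted $\langle\phi,\mathbf L\rangle$, equals $\lim_n\langle\phi,G_n\rangle$.

Ne\v set\v ril and Ossona de Mendez \cite[Theorem~5]{NO12} (see also
\cite{NO20}) tied the three together. They showed that an FO-convergent sequence
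with bounded degrees and $|G_n|\to\infty$ has a BS-limit $\mathbf G$ and a
countable elementary limit $\hat G$ such that the disjoint union
$\mathbf G\cup\hat G$, with $\hat G$ given measure zero, is an FO-limit. This is
the theorem we prove.

Their proof takes $\mathbf G$ from the existence theorem for limit graphings,
and $\hat G$ from the compactness and L\"owenheim--Skolem theorems. The two
objects are unrelated, so they have to be made compatible. This is done by
removing a null set from $\mathbf G$ (the Cleaning Lemma) and applying Hanf's
theorem \cite{Hanf}. Formulas with free variables are then handled by Gaifman's
theorem \cite{Gaifman} and an analysis of local formulas. More recently,
Braunfeld, Ne\v set\v ril and Ossona de Mendez \cite{BNO} constructed FO-limits
for all monadically stable classes, using Loeb measures, saturated models and
forking.

We construct a single object instead, the Stone space of a countable algebra of
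vertex sets. The algebra is arranged so that the number of points in a clopen
set is the limit of the sizes of the corresponding finite sets. This makes the
Stone space itself an FO-limit. Any countable dense invariant subset serves as
$\hat G$, and its complement serves as $\mathbf G$. The only results quoted in
the proof are Stone's representation theorem and the theorems of Carath\'eodory
and Fubini.

Several ideas are borrowed, although each is proved where it is used. The
closest construction is Elek's topological graphing \cite{Elek07}, which uses an
edge coloring, auxiliary vertex colorings and a subsequence, and keeps the
colored balls of positive density. Countable families of colorings are also
carried to the limit by Hatami, Lov\'asz and Szegedy \cite{HLS}, in the manner
of Furstenberg's correspondence principle \cite{Fur}. Totally disconnected
limits that record which colored balls occur are studied in \cite{Elek18}. Our
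treatment of fixed points is the three-set argument of Kat\v etov \cite{Kat} and
Frol\'\i k \cite{Fro}. The quantifier elimination is due to Durand and Grandjean
\cite{DG}. The final passage to products of densities follows the idea of
\cite[Proposition~5]{NO12}. What is new, to our knowledge, is the counting
property of the Stone space (Lemma~\ref{lem:space}(ii)) and its use to obtain
all three limits at once.

Section~\ref{sec:bool} recalls how measures arise on Stone spaces, and recovers
in passing the general representation theorem of \cite{NO12}
(Proposition~\ref{prop:rep}). Section~\ref{sec:space} constructs the limit,
Section~\ref{sec:qe} describes its definable sets, and Section~\ref{sec:main}
deduces the theorem (Theorem~\ref{thm:main}). The last section lists some
by-products.

\section{Stone Spaces and Their Measures}\label{sec:bool}

Let $B$ be a countable Boolean algebra with $0\neq1$. Let $S(B)$ be its set of
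ultrafilters, with the topology having the sets $K(b)=\{x: b\in x\}$ as a basis.
By Stone's theorem \cite{Stone}, $S(B)$ is a compact Hausdorff space and $K$ is
an isomorphism of $B$ onto its algebra of clopen sets. As the basis is
countable, $S(B)$ is metrizable. The next lemma is standard.

\begin{lemma}\label{lem:measure}
For every finitely additive $\delta:B\to[0,1]$ with $\delta(1)=1$ there is a
unique Borel probability measure $\mu$ on $S(B)$ such that
$\mu(K(b))=\delta(b)$ for all $b\in B$.
\end{lemma}
\begin{proof}
By compactness, a partition of a clopen set into nonempty clopen sets is finite.
So $K(b)\mapsto\delta(b)$ is countably additive on the clopen algebra. By
Carath\'eodory's theorem it extends uniquely to the generated $\sigma$-algebra,
which consists of the Borel sets.
\end{proof}

This lemma already gives the representation of limits by measures. We include
the short deduction (compare \cite{NO16}) for completeness. It is not new, and
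it is not needed later.

\begin{proposition}[{\cite[Theorem~1]{NO12}}]\label{prop:rep}
Let $X$ be a Boolean algebra of first-order formulas in a countable language,
taken up to equivalence. Each finite structure $G$ determines a probability
measure $\mu_G$ on $S(X)$ with $\mu_G(K(\phi))=\langle\phi,G\rangle$. The
numbers $\langle\phi,G_n\rangle$ converge for all $\phi\in X$ if and only if
$\mu_{G_n}$ converges weakly to some $\mu$, and then
$\mu(K(\phi))=\lim_n\langle\phi,G_n\rangle$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:measure} applied to $\langle\,\cdot\,,G\rangle$ gives $\mu_G$.
Applied to $\lim_n\langle\,\cdot\,,G_n\rangle$, when this exists, it gives $\mu$.
The indicators of the sets $K(\phi)$ are continuous, and by the
Stone--Weierstrass theorem they span a dense subspace of $C(S(X))$. So weak
convergence is the same as convergence on the sets $K(\phi)$.
\end{proof}

The injectivity of $G\mapsto\mu_G$, also stated in \cite{NO12}, fails for
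$X=\{0,1\}$ and was corrected in \cite{NO19}. It holds up to isomorphism when,
for instance, $X$ contains all sentences, since sentences distinguish
non-isomorphic finite structures.

\section{A Graphing via Stone Duality}\label{sec:space}

Let $(G_n)$ be a sequence of finite graphs with degrees at most $d$, where
$d\geq1$, and with $|G_n|\to\infty$. Take their vertex sets $V_n$ to be disjoint
and let $W=\bigcup_nV_n$. For $A\subseteq W$ write $|A|_n=|A\cap V_n|$.

Color the edges greedily with $k=2d-1$ colors so that each color class is a
matching. Let $T_i:W\to W$ exchange the ends of each edge of color $i$ and fix
all other vertices. Then \eqref{eq:adj} defines adjacency in every $G_n$. The
$T_i$ generate a countable group $\Gamma$ of permutations of $W$, each of which
preserves every $V_n$. Let $F_\gamma\subseteq W$ be the set of fixed points of
$\gamma\in\Gamma$.

\begin{lemma}\label{lem:algebra}
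There is a countable $\Gamma$-invariant Boolean algebra $\B$ of subsets of $W$
with the following properties.
\begin{enumerate}
\item[\rm(a)] For each $\gamma\in\Gamma$, the set $W\setminus F_\gamma$ is the
union of three sets $C\in\B$, each satisfying $C\cap\gamma C=\emptyset$. In
particular $F_\gamma\in\B$.
\item[\rm(b)] For each $m\geq1$, each $A\in\B$ is the disjoint union of sets
$A_1,\dots,A_m\in\B$ such that
$\lfloor |A|_n/m\rfloor\leq|A_j|_n\leq\lceil |A|_n/m\rceil$ for all $j$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
To get the sets in (a), color each nontrivial cycle of $\gamma$ with three
colors so that consecutive vertices have different colors. To get those in (b),
fix a linear order on each $V_n$, and put in $A_j$ the elements whose rank in
$A\cap V_n$ is congruent to $j$ modulo $m$. Start with the countably many sets
in (a), and close under the Boolean operations, the maps $A\mapsto\gamma A$ and
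the maps $A\mapsto A_j$. There are countably many operations, so the closure is
countable.
\end{proof}

By a diagonal argument there is a subsequence along which, for every $A\in\B$,
both limits
\[
c(A)=\lim_n|A|_n\in\{0,1,2,\dots,\infty\},\qquad
\delta(A)=\lim_n\frac{|A|_n}{|V_n|}\in[0,1]
\]
exist. From now on $n$ ranges over this subsequence.

The functions $c$ and $\delta$ are finitely additive and $\Gamma$-invariant.
Both vanish on the proper ideal $I=\{A\in\B: c(A)=0\}$, so both are defined on
$\B/I$. Put
\[
L=S(\B/I),
\]
and write $K(A)$ for the clopen set given by the class of $A$. Thus
\begin{equation}\label{eq:nonempty}
K(A)\neq\emptyset\quad\iff\quad c(A)\geq1.
\end{equation}
Note that we discard only the sets that are eventually empty. The other sets of
density zero are kept, because sentences can detect them.

The group $\Gamma$ acts on $\B/I$ by automorphisms, hence on $L$ by
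homeomorphisms, with $\gamma K(A)=K(\gamma A)$. Lemma~\ref{lem:measure} gives a
measure $\mu$ with $\mu(K(A))=\delta(A)$, and $\mu$ is $\Gamma$-invariant by
uniqueness. Therefore
\[
\mathbf L=(L,T_1,\dots,T_k,\mu)
\]
is a topological graphing. In the next lemma every infinite set has size
$\infty$.

\begin{lemma}\label{lem:space}
The space $L$ has the following properties.
\begin{enumerate}
\item[\rm(i)] The set of fixed points of $\gamma\in\Gamma$ in $L$ is $K(F_\gamma)$.
\item[\rm(ii)] If $Y$ is dense in $L$, then $|Y\cap K(A)|=c(A)$ for every $A\in\B$.
\item[\rm(iii)] Every point of $L$ has measure zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x\in K(F_\gamma)$. For every neighborhood $K(A)$ of $x$ we have
\[
\gamma x\in K(\gamma(A\cap F_\gamma))=K(A\cap F_\gamma)\subseteq K(A),
\]
so $\gamma x=x$. If $x\notin K(F_\gamma)$, then $x\in K(C)$ for one of the sets
$C$ in (a), while $\gamma x$ lies in the disjoint set $K(\gamma C)$.

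(ii) Let $m\geq1$ be an integer. If $c(A)\geq m$, the $m$ sets in (b) satisfy
$c(A_j)\geq1$. By \eqref{eq:nonempty}, $K(A)$ then contains $m$ disjoint
nonempty open sets, and $Y$ meets each of them. Conversely, $m$ distinct points
of $K(A)$ lie in $m$ disjoint clopen subsets of $K(A)$. Then $c(A)\geq m$ by
\eqref{eq:nonempty} and additivity.

(iii) Apply (b) to $A=W$. As $|V_n|\to\infty$, this covers $L$ by $m$ sets of
measure $1/m$, and $m$ is arbitrary.
\end{proof}

\section{Definable Sets}\label{sec:qe}

Consider the language with a function symbol for each $\gamma\in\Gamma$ and a
unary predicate, written $x\in A$, for each $A\in\B$. We interpret it in two
kinds of structures:
\begin{itemize}
\item the sets $V_n$, where $A$ stands for $A\cap V_n$;
\item the dense $\Gamma$-invariant sets $Y\subseteq L$, where $A$ stands for
$Y\cap K(A)$.
\end{itemize}
In both cases the interpretation respects the Boolean operations and the action
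of $\Gamma$.

\begin{definition}
Two formulas are \emph{eventually equivalent} if they are equivalent in every
such $Y$, and in $V_n$ for all large $n$. The \emph{basic} formulas are
\[
x_i\in A\qquad\text{and}\qquad x_i=\gamma x_j\quad(i\neq j).
\]
A \emph{simple} formula is a Boolean combination of basic formulas and of the
constants ``true'' and ``false''.
\end{definition}

Lemma~\ref{lem:space} is what is needed to run the elimination of Durand and
Grandjean \cite{DG} in all these structures simultaneously.

\begin{lemma}\label{lem:qe}
Every formula is eventually equivalent to a simple formula with no new free
variables.
\end{lemma}
\begin{proof}
In each of our structures we have
\begin{gather*}
\gamma x\in A\iff x\in\gamma^{-1}A,\qquad
\gamma x=\gamma'y\iff x=\gamma^{-1}\gamma'y,\\
x=\gamma x\iff x\in F_\gamma,
\end{gather*}
the last by Lemma~\ref{lem:space}(i). This settles quantifier-free formulas.
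By induction and disjunctive normal form, it remains to remove the quantifier
from $\exists y\,\psi$, where $\psi$ is a conjunction of basic formulas and
negated basic formulas, all involving $y$.

If one conjunct is an equation, write it as $y=t$, where the term $t$ does not
involve $y$. Then substitute $t$ for $y$ and drop the quantifier.

Otherwise, merge the unary conditions into one (with $A=W$ if there are none).
The formula becomes
\[
\exists y\ (y\in A\ \wedge\ y\neq t_1\ \wedge\dots\wedge\ y\neq t_m),
\]
where $m\geq0$ and no $t_i$ involves $y$. It says that the number of distinct
elements of $A$ among $t_1,\dots,t_m$ is less than the size of $A$. That number
is at most $m$, so the size of $A$ may be truncated at $m+1$. The truncated size
is the constant
\[
s=\min(c(A),m+1).
\]
This holds in $Y$ by Lemma~\ref{lem:space}(ii), and in $V_n$ for large $n$ by
the definition of $c$. Finally, ``fewer than $s$ distinct elements of $A$ occur
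among $t_1,\dots,t_m$'' is a Boolean combination of the formulas $t_i\in A$ and
$t_i=t_j$ (possibly a constant), so it is quantifier-free.
\end{proof}

\section{The Three Limits}\label{sec:main}

We can now prove the theorem of Ne\v set\v ril and Ossona de Mendez. The last
sentence of the statement is an addition.

\begin{theorem}\label{thm:main}
Suppose that the finite graphs $G_n$ have degrees at most $d$, that
$|G_n|\to\infty$, and that $(G_n)$ is FO-convergent. Then $(G_n)$ has
\begin{itemize}
\item a graphing $\mathbf G$ as a BS-limit,
\item a countable graph $\hat G$ as an elementary limit,
\item and their disjoint union $\mathbf G\cup\hat G$ as an FO-limit.
\end{itemize}
Moreover, $\mathbf G\cup\hat G$ can be taken to be a topological graphing.
\end{theorem}
\begin{proof}
Construct $\mathbf L$ as in Section~\ref{sec:space}. By FO-convergence, the
passage to a subsequence does not change any limit
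$\lim_n\langle\phi,G_n\rangle$.

Let $Y$ be the union of the $\Gamma$-orbits of a countable dense subset of $L$.
It is countable, dense and invariant, and $\mu(Y)=0$ by
Lemma~\ref{lem:space}(iii). Let $\hat G$ and $\mathbf G$ be the restrictions of
$\mathbf L$ to $Y$ and to $L\setminus Y$. As $L\setminus Y$ is an invariant
Borel set of measure $1$, $\mathbf G$ is a graphing and
$\mathbf L=\mathbf G\cup\hat G$.

Let $\phi(x_1,\dots,x_p)$ be a formula about graphs. Express adjacency by
\eqref{eq:adj} and apply Lemma~\ref{lem:qe}. We get one simple formula $\phi'$
that is equivalent to $\phi$ in $\mathbf L$, in $\hat G$, and in $G_n$ for all
large $n$.

If $p=0$, then $\phi'$ is a constant, so $\phi$ has the same truth value in all
these graphs. Hence $\hat G$ and $\mathbf L$ are elementary limits.

Let $p\geq1$. Basic formulas define closed subsets of $L^p$, so $\phi$ defines a
Borel set. An equation $x_i=\gamma x_j$ with $i\neq j$ holds with probability
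$1/|V_n|$ in $G_n$. It holds with probability $0$ in $\mathbf L$, by
Lemma~\ref{lem:space}(iii) and Fubini's theorem. Replacing every equation in
$\phi'$ by ``false'' therefore changes its density by $o(1)$ in $G_n$, and not
at all in $\mathbf L$. The resulting formula is a finite disjunction of mutually
exclusive formulas
\[
x_1\in A_1\ \wedge\dots\wedge\ x_p\in A_p,
\]
where the $A_i$ are atoms of the finite algebra generated by the sets occurring
in $\phi'$. For each of these formulas,
\[
\lim_n\prod_{i=1}^p\frac{|A_i|_n}{|V_n|}=\prod_{i=1}^p\delta(A_i)
=\mu^{\otimes p}\bigl(K(A_1)\times\dots\times K(A_p)\bigr).
\]
Summing gives $\lim_n\langle\phi,G_n\rangle=\langle\phi,\mathbf L\rangle$. So
$\mathbf G\cup\hat G$ is an FO-limit.

Finally, a first-order formula expresses that the $r$-ball at $x$ is isomorphic
to a given finite rooted graph, so $\mathbf L$ is a BS-limit. The graphing
$\mathbf G$ is a union of components of $\mathbf L$ and has full measure, so it
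is a BS-limit as well.
\end{proof}

\begin{example}
Apply the construction to paths of increasing length. The set $A$ of their ends
belongs to $\B$, as it consists of the vertices moved by exactly one $T_i$. We
have $\delta(A)=0$ and $c(A)=2$. So $K(A)$ is an open null set with exactly two
points, both of degree one. They are invisible to the measure, but every dense
set contains them, so they belong to $\hat G$. On the other hand, the finite
components that had to be cleaned away in \cite[Example~1]{NO12} never appear
when the $G_n$ are connected. Indeed, for each $\ell$ the sentence ``some
component has $\ell$ vertices'' fails in $G_n$ for large $n$, hence in
$\mathbf L$.
\end{example}

\section{Conclusion and Further Remarks}

The proof rests on two properties of the algebra $\B$. Property (a) makes the
limit preserve equations between terms, and property (b) makes it preserve the
sizes of sets. Three further conclusions follow with little change.

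First, $\mathbf G$ can also be made topological. In Lemma~\ref{lem:algebra},
close $\B$ under one more operation, which keeps the first element of each
nonempty $A\cap V_n$. Every $A$ with $c(A)\geq1$ then contains some $A'\in\B$
with $c(A')=1$, and $K(A')$ is a single point by Lemma~\ref{lem:space}(ii). So
the topologically isolated points of $L$ form a countable dense invariant set.
Taking it as $Y$ leaves a compact set $L\setminus Y$.

Second, FO-convergence was used only to return from the subsequence to the whole
sequence. If $(G_n)$ is only assumed to have convergent ball frequencies,
$\mathbf L$ is still a BS-limit. The argument thus includes a proof of Elek's
theorem \cite{Elek07}.

Third, graphs may be replaced by structures in a countable relational language
whose Gaifman graphs have bounded degrees. Define the $T_i$ from the Gaifman
graphs. Every tuple of a relation $R$ then has the form
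$(v,\gamma_2v,\dots,\gamma_rv)$ with $\gamma_j\in\{1,T_1,\dots,T_k\}$. Add the
sets $\{v:R(v,\gamma_2v,\dots,\gamma_rv)\}$ to the generators of $\B$. Each
relation now has a quantifier-free definition, which takes the place of
\eqref{eq:adj}. The same proof makes $L$ an FO-limit and $Y$ a countable
elementary limit.

\end{document}
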